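\documentclass[a4paper,leqno]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Hp}{\mathscr{H}_{pp}}
\newcommand{\Gi}{\mathscr{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\Gamma}
\newcommand{\dd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ffi}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf\underline{#1}}\par\medskip\noindent}

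\begin{document}
\title{Failure of energetic controllability for bilinear quantum systems with continuous spectrum: atoms, molecules and open graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the exact controllability of the bilinear Schr\"odinger equation when the free Hamiltonian has continuous spectrum. We prove that no electric pulse of finite duration, whatever its shape or strength, can increase the spatial decay rate of a bound state of an atom or a molecule. As a consequence, exact transitions between distinct energy levels are impossible outside a finite set of levels, which is empty for one electron. For the hydrogen atom, every pulse that modifies an eigenstate ionizes it with positive probability, although any two bound states are approximately connected by weak fields. We also show that no atom or molecule is approximately controllable in the whole state space. On graphs with an infinite edge and a localized control, the obstruction persists in infinite time, and a transition with error $\eps$ needs a time at least of order $\log(1/\eps)$.
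\end{abstract}

\section{Introduction}

The state of a quantum system driven by an external field is a unit vector $\psi(t)$ of a Hilbert space $\Hi$. In the simplest models, it solves the bilinear Schr\"odinger equation
\begin{equation}\label{BSE}\tag{BSE}
i\dd_t\psi(t)=A\psi(t)+u(t)B\psi(t),\qquad \psi(0)=\psi_0,
\end{equation}
where $A$ is the Hamiltonian at rest, $B$ is the coupling with the field and the real function $u$ is the control. We write $\G_t^u$ for the propagator and $\Hp$ for the closed span of the eigenfunctions of $A$.

The most basic task is to move the system from one energy level to another. Following Duca \cite{D1}, the equation is \emph{energetically controllable} in a family of eigenvalues when there are corresponding normalized eigenfunctions which can all be steered exactly onto one another in finite time. In this work we ask whether this can happen when $A$ has continuous spectrum, as it does for every real atom and for every network attached to infinite wires.

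In finite dimension, approximate and exact controllability are equivalent \cite{BGRS}. In infinite dimension and for bounded $B$, the attainable set has empty interior \cite{BMS,Tu}. This obstruction says nothing about individual targets, and Beauchard \cite{Be} found that exact controllability can be recovered in smaller spaces containing the eigenfunctions. Such results are now available on an interval \cite{BL,MN}, on several compact graphs \cite{D1,D2} and, even in small time and for nonlinear equations, on the circle \cite{BDR,Ne}. There is also a version in infinite time \cite{NN}. In all these works the spectrum of $A$ is discrete.

Less is known with continuous spectrum. Approximate transitions between bound states are studied in \cite{Mi,Ch}. Approximate controllability in $L^2(\R^d)$ holds for suitable control potentials \cite{BP}, while a uniform field cannot achieve it in small time in a smooth subquadratic potential \cite{BCT}. On infinite graphs, Ammari and Duca \cite{AD} obtain exact results for operators $B$ preserving a subspace spanned by eigenfunctions. Ionization has been proved for very intense pulses \cite{FKS} and for certain periodic fields \cite{CLT}. To our knowledge, it was not known whether a field which couples the bound states to the continuum can produce an exact transition.

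\head{Novelties of the work: Atoms and molecules}%
We consider $N\geq1$ electrons and finitely many nuclei of charges $Z_k>0$, fixed at points $R_k\in\R^3$. Let $\Hi$ be the antisymmetric subspace of $L^2(\R^{3N},\C)$ (spin plays no role and is omitted) and
\[
A=\sum_{j\leq N}\big(-\Delta_j+V(x_j)\big)+\sum_{i<j}\frac1{|x_i-x_j|},\qquad V(y)=-\sum_k\frac{Z_k}{|y-R_k|}.
\]
Let $\Sigma$ be the bottom of the essential spectrum of $A$. We allow a uniform electric field $u$ with arbitrary polarization and, in addition, a distributed control $W$:
\begin{equation}\label{C}
i\dd_t\psi=A\psi+\sum_{j\leq N}\big(u(t)\cdot x_j+W(t,x_j)\big)\psi .
\end{equation}

\begin{defi}
A control $(u,W)$ on $(0,T)$ is \emph{admissible} when $u\in L^1((0,T),\R^3)$, $W\in L^1((0,T),W^{2,\infty}(\R^3,\R))$ and
\[
\lim_{R\to\infty}\int_0^T\|\nabla W(t)\|_{L^\infty(|y|>R)}\,dt=0 .
\]
We denote the propagator of \eqref{C} by $\G_t^{u,W}$, or by $\G_t^u$ when $W=0$.
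\end{defi}

\begin{theorem}\label{thA}
There is a finite set $\EE$ of eigenvalues, depending only on $A$, with the following property. Let $\ffi,\ffi'$ be eigenfunctions with distinct eigenvalues $E,E'<\Sigma$. If $\G_T^{u,W}\ffi=\ffi'$ for some $T>0$ and some admissible control, then $E,E'\in\EE$. When $N=1$, the set $\EE$ is empty.
\end{theorem}

If $N<1+\sum_kZ_k$, there are infinitely many eigenvalues below $\Sigma$ by Zhislin's theorem (see \cite{Fr}). Hence no neutral or positively charged atom or molecule is energetically controllable in its discrete spectrum, and all but finitely many of its levels cannot be exactly connected to any other. We do not know whether $\EE$ can always be taken empty when $N\geq2$.

More can be said for the \emph{hydrogen atom}, that is, for $A=-\Delta-Z/|x|$ in $L^2(\R^3,\C)$. Its eigenvalues are $E_n=-\kappa_n^2$ with $\kappa_n=Z/(2n)$, and we call $P_n$ the corresponding projectors.

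\begin{theorem}\label{thH}
Consider the hydrogen atom. Let $\psi_0\neq0$ be a finite combination of eigenfunctions and let $n$ be the largest index with $P_n\psi_0\neq0$. Let $T>0$ and $u\in L^1((0,T),\R^3)$. If $\psi_1:=\G_T^u\psi_0$ belongs to $\Hp$, then
\[
P_m\psi_1=0\ \text{ for all } m>n,\qquad P_n\psi_1=c\,P_n\psi_0\ \text{ with } |c|=1.
\]
\end{theorem}

In particular, a pulse applied to an eigenfunction either returns it up to a phase or ionizes it with positive probability. Not even a rotation inside a degenerate level can be exact. This rigidity is not due to a hidden symmetry, as the first part of the next theorem shows.

\begin{theorem}\label{thapp}
{\bf 1)} Consider the hydrogen atom. For all unit vectors $\psi_0,\psi_1\in\Hp$ and every $\eps>0$, there are $T>0$ and a control with $\|u\|_{L^\infty}<\eps$ such that $\|\G_T^u\psi_0-\psi_1\|<\eps$.

\noindent{\bf 2)} Consider any atom or molecule. For all $R,\eps>0$, there is a unit vector $\psi_0\in\Hi\cap C_c^\infty$ such that
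\[
\|\mathbf 1_{|x_1|\leq R}\,\G_T^u\psi_0\|\leq\eps,\qquad\forall\, T>0,\ \forall\, u\in L^1((0,T),\R^3).
\]
Thus, \eqref{C} with $W=0$ is not approximately controllable in $\Hi$, even in arbitrarily large time.
\end{theorem}

\head{Novelties of the work: Graphs with leads}%
Let $\Gi$ be a graph with finitely many edges, at least one of which is a half-line. The half-lines are called \emph{leads}. In $\Hi=L^2(\Gi,\C)$, let $A=-\dd_x^2+V$ with any self-adjoint vertex conditions, where $V$ is bounded, real and zero on the leads. Let $B$ be a bounded symmetric operator such that $B\psi$ vanishes on the leads for every $\psi$.

\begin{theorem}\label{thG}
{\bf 1)} Let $\psi_0\in\Hp$ and $u\in L^1_{loc}([0,\infty),\R)$. If $\G^u_{t_n}\psi_0$ converges in $\Hi$ for some sequence $t_n\to\infty$, then $\G_t^u\psi_0=e^{-itA}\psi_0$ on every lead, for all $t\geq0$.

\noindent{\bf 2)} There are $C,\vartheta>0$, depending only on $A$, such that, for all unit vectors $\psi_0,\psi_1\in\Hp$, all $T>0$ and all $u\in L^1((0,T),\R)$,
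\[
\|\psi_1-e^{-iTA}\psi_0\|_{L^2(\mathrm{leads})}\leq Ce^{CT}\,\|\G_T^u\psi_0-\psi_1\|^{\vartheta}.
\]
\end{theorem}

Take two normalized eigenfunctions with distinct eigenvalues, not both vanishing on the leads. By {\bf 1)}, no control steers one to the other, even asymptotically and up to a phase. In particular, no feedback does. By {\bf 2)}, an error $\eps$ requires a time $T\geq c\log(1/\eps)-C$, however strong the field is. So the energetic controllability found in \cite{D1} for compact graphs can survive the addition of a lead only among states which vanish on it. For atoms, we do not treat pulses of infinite duration.

\head{Scheme of the work}%
Section \ref{s2} contains the setting and the abstract result, Theorem \ref{abs}. In Section \ref{s3}, we establish convexity inequalities for weighted norms, and in Section \ref{s4} we deduce Theorem \ref{abs}. Theorems \ref{thA} and \ref{thH} are proved in Section \ref{s5}, and Theorem \ref{thG} in Section \ref{s6}. Appendix \ref{aA} is devoted to Theorem \ref{thapp}. Appendix \ref{aB} gathers the spectral results that we need.

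\section{The bilinear Schr\"odinger equation with Coulomb potentials}\label{s2}

\subsection{Preliminaries}
We denote the $L^2$ norm by $\|\cdot\|$. The \emph{decay rate} of $\psi\in\Hi$ is
\[
\alpha(\psi):=\sup\{\beta\geq0\ :\ e^{\beta|x|}\psi\in L^2\}.
\]
It is positive for the eigenfunctions with eigenvalue below $\Sigma$ (Appendix \ref{aB}). Since the equation has real coefficients, it is reversible: if an admissible control steers $\psi_0$ to $\psi_1$, then the control reversed in time steers $\overline{\psi_1}$ to $\overline{\psi_0}$.

\subsection{Well-posedness}
We extend the controls by zero for $t<0$ and set
\[
p(t)=\int_0^tu,\qquad a(t)=-2\int_0^tp,\qquad \gamma(t)=N\int_0^t|p|^2 .
\]
The Kramers--Henneberger transformation \cite{Hen}
\begin{equation}\label{KH}
\psi(t,x)=e^{-i\gamma(t)-ip(t)\cdot(x_1+\dots+x_N)}\,\chi\big(t,x_1-a(t),\dots,x_N-a(t)\big)
\end{equation}
turns \eqref{C} into
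\begin{equation}\label{chi}
i\dd_t\chi=-\Delta\chi+U\chi,\qquad U(t,x)=\sum_{j\leq N}\big(V+W(t)\big)(x_j+a(t))+\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
If we only remove the phase in \eqref{KH} and take $W=0$, we get a Hamiltonian with constant domain $H^2$ and absolutely continuous coefficients. By Kato's theorem \cite{Ka}, it generates a unitary propagator which is strongly continuous in $H^2$. The term $W$ is integrable in time as an operator on $L^2$ and on $H^2$, so it can be added by a Dyson series. Thus, data in $H^2$ give solutions $\chi\in C(I,H^2)\cap W^{1,1}(I,L^2)$ on every compact interval $I\subset(-\infty,T]$.

\subsection{Abstract non-controllability result}

\begin{theorem}\label{abs}
Let $\psi_0=\ffi_1+\dots+\ffi_J$, where the $\ffi_j$ are eigenfunctions of $A$ with distinct eigenvalues below $\Sigma$. For every $T>0$ and every admissible control,
\[
\alpha\big(\G_T^{u,W}\psi_0\big)\leq\min_{j\leq J}\alpha(\ffi_j).
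\]
\end{theorem}
\begin{proof}
See Section \ref{s4}.
\end{proof}

The idea is that exponentially weighted norms of the solution are almost convex in time, on intervals as long as we wish. Since they have stayed at the same level during the whole past, they cannot drop during the pulse. Decay estimates at two times and convexity of weighted norms go back, in the theory of unique continuation, to \cite{KPV,EKPV}. Here we need the exact exponential rate and we have singular $N$-body potentials. We flatten the weight near the nuclei, in the spirit of \cite{Gr}, and we use the favorable sign of repulsive forces, as in \cite{LS}.

\section{Convexity inequalities}\label{s3}

\subsection{A virial inequality}
Fix an admissible control. Choose $L\geq1$ such that $|R_k-a(t)|\leq L-1$ for all $k$ and all $t\leq T$. Let $\zeta$ be a smooth convex function on $[0,\infty)$, with $\zeta=0$ on $[0,L]$ and $\zeta(s)=s-L-1$ for $s\geq L+2$. We set
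\[
\rho(y)=\zeta(|y|)^2,\qquad r(x)=\Big(1+\sum_{j\leq N}\rho(x_j)\Big)^{1/2}.
\]
The functions $\rho$ and $r$ are smooth and convex, $r-|x|$ is bounded and $|\nabla r|\leq1$. The derivatives of $r$ of order $2$, $3$ and $4$ are $O(1/r)$. Finally,
\begin{equation}\label{gradr}
\nabla_jr=\frac{\nabla\rho(x_j)}{2r},\qquad|\nabla_jr|\leq\frac{\zeta(|x_j|)}r .
\end{equation}
In this section, $\chi$ is a solution of \eqref{chi} with $\chi(0)\in H^2$ and $\|\chi\|=1$, such that $|x|^{1/2}\chi(t)\in L^2$ for at least one time $t$.

\begin{lemma}\label{vir}
Let $f\in C^4$ be such that $f,f',f''\geq0$ and $f',f'',f''',f''''$ are bounded on $[1,\infty)$. Let $w=f(r)$. Then $Q(t):=\int w|\chi(t)|^2dx$ is finite, its derivative
\begin{equation}\label{Q1}
Q'=2\im\int\overline\chi\,\nabla w\cdot\nabla\chi
\end{equation}
is absolutely continuous, and
\begin{equation}\label{Q2}
Q''\geq\int\Big(4f''|\nabla r\cdot\nabla\chi|^2-f''''|\nabla r|^4|\chi|^2\Big)-C\int\Big(\frac{f'+f''+|f'''|}r+f'G\Big)|\chi|^2 .
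\end{equation}
Here $G(t,x)=r^{-1}\sum_j\zeta(|x_j|)\,|\nabla W(t,x_j+a(t))|$ and $C$ does not depend on $f$.
\end{lemma}

\begin{proof}
Formula \eqref{Q1} holds when $w$ is multiplied by a cutoff $\theta(x/n)$. These products have uniformly bounded gradients, so we can let $n\to\infty$. Next, $Q'=\la\chi,D\chi\ra$ for the symmetric operator $D=-i(2\nabla w\cdot\nabla+\Delta w)$, which has bounded coefficients. Hence $Q''=2\re\la\dd_t\chi,D\chi\ra$, that is,
\[
Q''=\int\Big(4\nabla^2w(\nabla\chi,\nabla\overline\chi)-(\Delta^2w)|\chi|^2-2(\nabla w\cdot\nabla U)|\chi|^2\Big).
\]
The integrations by parts are valid for test functions, and extend to $H^2$ by Hardy's inequality.

Since $r$ is convex, the first term is at least $4f''|\nabla r\cdot\nabla\chi|^2$. By the chain rule,
\[
\Delta^2w=f''''|\nabla r|^4+O\big((f'+f''+|f'''|)/r\big).
\]
By \eqref{gradr}, the repulsion between the electrons $i$ and $j$ contributes to $-2\nabla w\cdot\nabla U$ the quantity
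\[
\frac{f'}r\,\frac{(\nabla\rho(x_i)-\nabla\rho(x_j))\cdot(x_i-x_j)}{|x_i-x_j|^3},
\]
which is nonnegative because $\rho$ is convex. The nuclei contribute $O(f'/r)$, since $\zeta(|y|)|\nabla V(y+a(t))|$ is bounded by the choice of $L$. The control $W$ contributes $O(f'G)$.
\end{proof}

\subsection{Exponential weights}
For $\beta>0$ and $\eps\in(0,1]$, we define $f=f_{\beta,\eps}$ on $[0,\infty)$ by
\[
f''(s)=g(s):=4\beta^2e^{2\beta s-\eps s^2},\qquad f'(0)=2\beta,\qquad f(0)=1 .
\]
It satisfies the hypotheses of Lemma \ref{vir} and increases to $e^{2\beta s}$ as $\eps\downarrow0$. From $g'\leq2\beta g$ we get $g\leq2\beta f'\leq4\beta^2f$. For $s\leq2\beta/\eps$, we have $|g'|\leq2\beta g$. For $s\geq2\beta/\eps$, we have $g\leq4\beta^2$ and $f\geq2\beta s$, so that $|g'|\leq2\eps sg\leq4\beta f$. Thus, for every $\beta_1>0$,
\begin{equation}\label{fb}
f'+f''+|f'''|\leq C(\beta_1)f,\qquad\forall\beta\leq\beta_1,\ \forall\eps\leq1 .
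\end{equation}

\begin{lemma}\label{conv}
Let $I=[t_0,t_1]\subset(-\infty,T]$ and $\beta_1,\delta>0$. There are $\eps_0,C>0$ such that, for $w=f_{\beta,\eps}(r)$ with $\beta\leq\beta_1$ and $\eps\leq\eps_0$,
\[
Q(t)\leq\frac{t_1-t}{t_1-t_0}Q(t_0)+\frac{t-t_0}{t_1-t_0}Q(t_1)+\delta\max_IQ+C,\qquad\forall t\in I.
\]
\end{lemma}

\begin{proof}
Put $e=\nabla r$. We expand the inequality $4\int g\,\big|e\cdot\nabla\chi+\frac{g'}{2g}|e|^2\chi\big|^2\geq0$ and integrate the cross term by parts. This gives
\[
4\int g|e\cdot\nabla\chi|^2\geq\int\Big(\Big(2g''-\frac{g'^2}g\Big)|e|^4+2g'\,\mathrm{div}(|e|^2e)\Big)|\chi|^2 .
\]
Now, $g''-g'^2/g=g(\log g)''=-2\eps g$ and $\mathrm{div}(|e|^2e)=O(1/r)$. So the leading terms in \eqref{Q2} cancel, and \eqref{fb} yields
\[
Q''\geq-C\int\Big(\eps+\frac1r+G\Big)w|\chi|^2 .
\]
Let $R\geq1$. Where $r\leq R$, we use $w\leq e^{2\beta_1R}$ and $G\leq N\|\nabla W(t)\|_\infty$. Where $r\geq R$, we treat separately the electrons with $|x_j|\leq\sqrt R$ and the others, and we obtain
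\[
\frac1r+G\leq q_R(t):=\frac{1+N\|\nabla W(t)\|_\infty}{\sqrt R}+N\|\nabla W(t)\|_{L^\infty(|y|>\sqrt R-\sup|a|)} .
\]
The control being admissible, $\int_Iq_R\to0$ as $R\to\infty$. We have found that
\[
\int_I\max(-Q'',0)\,dt\leq C\Big(\eps|I|+\int_Iq_R\Big)\max_IQ+C_R .
\]
The difference between $Q$ and its affine interpolant is at most $|I|$ times the left-hand side. It remains to take $R$ large and $\eps_0$ small.
\end{proof}

Taking $I=[0,T]$ and $\delta=1/2$, and letting $\eps\to0$, we get the following consequence.

\begin{coro}\label{two}
For every $\beta_1>0$, there is $C>0$ such that, for all $\beta\leq\beta_1$,
\[
\sup_{t\in[0,T]}\|e^{\beta|x|}\chi(t)\|\leq C\big(\|e^{\beta|x|}\psi(0)\|+\|e^{\beta|x|}\psi(T)\|\big).
\]
\end{coro}

\section{Proof of Theorem \ref{abs}}\label{s4}

\begin{proof}[Proof of Theorem \ref{abs}]
We may assume that $\|\psi_0\|=1$. Let $\lambda_j$ be the eigenvalue of $\ffi_j$, so that $\chi(t)=\sum_je^{-i\lambda_jt}\ffi_j$ for $t\leq0$. Let $\beta>0$ be such that $e^{\beta|x|}\psi(T)\in L^2$. With $w=f_{\beta,\eps}(r)$, we set $S=\sum_j\int w|\ffi_j|^2$, which is finite. The functions $e^{-i\lambda_jt}$ are linearly independent in $L^2(-1,0)$. Hence there is $c>0$, independent of $\eps$, such that
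\[
Q(t)\leq JS\quad\text{for }t\leq0,\qquad\qquad cS\leq\int_{-1}^0Q(t)\,dt .
\]
Choose $T_0\geq1$ and $\delta\leq1/2$ such that $J\big(\frac{T+1}{T+T_0}+2\delta\big)\leq c/2$. We apply Lemma \ref{conv} on $I=[-T_0,T]$. It first gives $\max_IQ\leq2(JS+Q(T)+C)$ and then, for $t\in[-1,0]$,
\[
Q(t)\leq\frac{T+1}{T+T_0}JS+Q(T)+2\delta\big(JS+Q(T)+C\big)+C\leq\frac c2S+2Q(T)+2C .
\]
Therefore $cS\leq4Q(T)+4C$ for every small $\eps$. By \eqref{KH}, $Q(T)\leq C'\|e^{\beta|x|}\psi(T)\|^2$ with $C'$ independent of $\eps$. Letting $\eps\to0$, we conclude by monotone convergence that $e^{\beta|x|}\ffi_j\in L^2$ for every $j$.
\end{proof}

\section{Bilinear quantum systems of Coulomb type}\label{s5}

\subsection{Proof of Theorem \ref{thA}}

\begin{proof}[Proof of Theorem \ref{thA}]
Theorem \ref{abs} and the reversibility give $\alpha(\ffi)=\alpha(\ffi')$. Let $\EE$ be the finite set of Proposition \ref{spec}, and let $\alpha_0$ be the constant given there. Since $E\neq E'$, we cannot have both $\alpha(\ffi)^2=\Sigma-E$ and $\alpha(\ffi')^2=\Sigma-E'$. So the common decay rate is larger than $\alpha_0$, and $E,E'\in\EE$. If $N=1$, then $\alpha(\ffi)^2=-E$ and $\alpha(\ffi')^2=-E'$ by the same proposition, which is a contradiction.
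\end{proof}

\subsection{Pulses which do not ionize}
In the rest of this section we consider the hydrogen atom with $W=0$. The target in Theorem \ref{thH} may involve infinitely many levels, and then it has no obvious decay. We first exclude this possibility.

\begin{prop}\label{decay}
Under the hypotheses of Theorem \ref{thH}, we have $\alpha(\psi_1)>0$.
\end{prop}

\begin{proof}
We reverse the time. Thus, we consider a normalized solution $\chi$ such that $\psi:=\chi(0)\in\Hp$ and $\alpha(\chi(T))>0$, and we prove that $\alpha(\psi)>0$. There is $K_0$ with $\|r^m\chi(T)\|\leq(K_0m)^m$ for all $m\geq1$. The spectral measure of $\psi$ is carried by $[E_1,0]$. So $\Psi(s):=e^{sA}\psi$ is well defined, and $\|\Psi(s)\|\leq1$ for $s\geq0$.

For constants $1\leq\nu\leq K$ to be chosen, let $M_m(s)=(Km+\nu s)^m$ for $m\geq1$ and $M_0=M_{-1}=1$. Then, for $m\geq1$,
\begin{equation}\label{M}
(Km+\nu s)M_{m-1}\leq M_m,\qquad mM_{m-2}\leq2M_{m-1},\qquad M_m(s+1)\leq e\,M_m(s).
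\end{equation}
We prove by induction on $m$ that
\begin{equation}\label{ind}
\|r^m\chi(t)\|\leq M_m(0)\ \ \text{for }t\in[0,T],\qquad\|r^m\Psi(s)\|\leq M_m(s)\ \ \text{for }s\geq0 .
\end{equation}
This holds for $m=-1$ and $m=0$. Let $m\geq1$ and assume it for the smaller indices. Unless otherwise stated, the constants below do not depend on $m$, $K$ or $\nu$.

\step{1) A gradient bound.} If $F$ is real and $|\nabla F|\leq1$, the operators $e^FAe^{-F}$ are defined by uniformly sectorial forms on $H^1$. Hence $\|e^F\nabla e^{-A}e^{-F}\|\leq C$ (for unbounded $F$, one truncates it first). We take $F=k\log\max(r,k)$ with $k=m-1$, or $F=0$ if $m=1$. Then $\|e^F\Psi\|\leq2M_{m-1}$. Since $\Psi(s)=e^{-A}\Psi(s+1)$, we obtain from \eqref{M}
\begin{equation}\label{grad}
\|r^{m-1}\nabla\Psi(s)\|\leq CM_{m-1}(s).
\end{equation}

\step{2) Real time.} Let $\theta\geq0$ be smooth and nonincreasing on $[0,\infty)$, with compact support and $\theta=1$ near $0$. Define $f$ by $f(0)=f'(0)=0$ and $f''(s)=2m(2m-1)s^{2m-2}\theta(s/n)$. Then $f$ increases to $s^{2m}$ as $n\to\infty$, and $|f^{(j)}|\leq Cm^js^{2m-j}$ for $j\leq4$. Integrating $(f'^2)'=2f'f''$, we also get $f'^2\leq8m^2s^{2m-2}f$. With $w=f(r)$, Lemma \ref{vir}, the induction hypothesis and \eqref{grad} give
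\[
Q''\geq-C\big(m^2\|r^{m-1}\chi\|^2+m^4\|r^{m-2}\chi\|^2\big)\geq-Cm^2M_{m-1}(0)^2,\qquad|Q'(0)|\leq CmM_{m-1}(0)\,Q(0)^{1/2}.
\]
By Taylor's formula, $Q(0)\leq Q(T)+T|Q'(0)|+Cm^2M_{m-1}(0)^2$, and so $Q(0)\leq2Q(T)+Cm^2M_{m-1}(0)^2$. The lower bound for $Q''$ extends this estimate to $Q(t)$ for all $t\in[0,T]$. Letting $n\to\infty$, we find
\[
\|r^m\chi(t)\|\leq C(K_0m)^m+CmM_{m-1}(0)\leq C\big((K_0/K)^m+1/K\big)M_m(0).
\]
This is the first inequality in \eqref{ind}, provided that $K$ is larger than a fixed constant.

\step{3) Imaginary time.} We use logarithmic convexity, as in \cite{AN}. Let $h(s)=r^m\Psi(s)$ and $\Lambda(s)=\|h(s)\|^2>0$. By {\bf 2)}, we have $\Lambda(0)\leq M_m(0)^2$.

We first check that $\Lambda$ is finite and grows at most polynomially, with constants depending on $m$. Commuting the powers of $r$ through the resolvent gives $\|r^m(A-z)^{-1}r^{-m}\|\leq C_m|\im z|^{-m-1}$ for bounded $z$. By the Helffer--Sj\"ostrand formula, $\|r^mg(A)r^{-m}\|\leq C_m\|g\|_{C^{m+3}}$ when $g$ is supported in a fixed interval. Now, $\Psi(s)=g_s(A)\psi$ for such a function $g_s$, equal to $e^{s\lambda}$ on $[E_1,0]$ and vanishing for $\lambda\geq1/(1+s)$, whose derivatives are polynomially bounded in $s$. The same argument applies to $A^k\Psi(s)$, and shows that $h$ is smooth with values in $H^2$.

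With $F=m\log r$, we have $h'=\mathcal Sh+\mathcal Dh$, where $\mathcal S=A-|\nabla F|^2$ is symmetric and $\mathcal D=2\nabla F\cdot\nabla+\Delta F$ is antisymmetric. Thus $\Lambda'=2\la h,\mathcal Sh\ra$ and
\[
\Lambda''=4\|\mathcal Sh\|^2+2\int\Big(4\nabla^2F(\nabla h,\nabla\overline h)+\big(4\nabla^2F(\nabla F,\nabla F)-\Delta^2F-2\nabla F\cdot\nabla V\big)|h|^2\Big).
\]
The convexity of $r$ gives $\nabla^2F\geq-m/r^2$. Moreover, $|\nabla F|\leq m/r$ and $|\Delta^2F|+|\nabla F\cdot\nabla V|\leq Cm/r^2$, because $F$ is constant near the nucleus. Using \eqref{M}, \eqref{grad} and the induction hypothesis, we obtain
\[
\Lambda''\geq\frac{\Lambda'^2}\Lambda-Cm\Big(\|r^{m-1}\nabla\Psi\|^2+m^2\|r^{m-2}\Psi\|^2+\|r^{m-1}\Psi\|^2\Big)\geq\frac{\Lambda'^2}\Lambda-\frac{C_1mM_m^2}{(Km+\nu s)^2}.
\]
We fix $\nu$ with $2\nu^2>C_1$, and then $K\geq\nu$ as required in {\bf 2)}. For $\eta>0$, the function $\Phi=\log\Lambda-2\log M_m-\eta s$ satisfies $\Phi(0)\leq0$ and tends to $-\infty$. At a positive maximum we would have $\Lambda>M_m^2$, and so
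\[
0\geq\Phi''\geq\frac{(2\nu^2-C_1)m}{(Km+\nu s)^2}>0 .
\]
Hence $\Phi\leq0$. Letting $\eta\to0$ completes the induction.

\smallskip
Finally, $\|r^m\psi\|\leq(Km)^m$ for all $m$ implies that $e^{\beta r}\psi\in L^2$ for $\beta<1/(eK)$.
\end{proof}

\begin{lemma}\label{fin}
If $\psi\in\Hp$ and $\alpha(\psi)>0$, then $\psi$ is a finite combination of eigenfunctions.
\end{lemma}

\begin{proof}
Let $0<\beta<\alpha(\psi)$. Let $h(s)/s$, with $s=|x|$, be the coefficient of $\psi$ on a spherical harmonic of degree $\ell$. Let $y(s,E)$ be the solution of $-y''+(\ell(\ell+1)s^{-2}-Zs^{-1})y=Ey$ which behaves like $s^{\ell+1}$ at $0$. It is entire in $E$. Since the potential vanishes at infinity, $y=O(e^{(|\im\sqrt E|+\eta)s})$ for every $\eta>0$, locally uniformly in $E$. Thus
\[
\widehat h(E)=\int_0^\infty y(s,E)h(s)\,ds
\]
is holomorphic in the connected set $\{|\im\sqrt E|<\beta\}$, which contains $(-\beta^2,\infty)$. The map $h\mapsto\widehat h$ is the spectral representation of the radial operator, whose spectral measure has a positive density on $(0,\infty)$. As $\psi\in\Hp$, the function $\widehat h$ vanishes almost everywhere on $(0,\infty)$, and so identically. Hence $P_n\psi=0$ whenever $\kappa_n<\beta$.
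\end{proof}

\subsection{Proof of Theorem \ref{thH}}

\begin{proof}[Proof of Theorem \ref{thH}]
{\bf 1) The highest level.} By Proposition \ref{decay} and Lemma \ref{fin}, $\psi_1$ is a finite combination of eigenfunctions. Let $n'$ be its highest level. The eigenfunctions of level $m$ have decay rate $\kappa_m$. Theorem \ref{abs} gives $\kappa_{n'}\leq\alpha(\psi_1)\leq\kappa_n$, and the reversibility gives $\kappa_n\leq\kappa_{n'}$. So $n'=n$. We write $\kappa=\kappa_n$.

\step{2) Laplace transforms of the eigenfunctions.} For $z\in\C^3$, let $\LL\psi(z)=\int e^{z\cdot x}\psi(x)\,dx$. If $h$ is a homogeneous harmonic polynomial of degree $\ell$, then
\[
\LL\big(h\,|x|^{-1}e^{-\kappa|x|}\big)(z)=\frac{4\pi\,2^\ell\,\ell!\,h(z)}{(\kappa^2-z\cdot z)^{\ell+1}},\qquad|\re z|<\kappa .
\]
An eigenfunction $\ffi$ of level $n$ is a sum over $\ell<n$ of terms $h_\ell(x)\,\pi_\ell(|x|)e^{-\kappa|x|}$, where $h_\ell$ is as above and $\pi_\ell$ is a polynomial of degree exactly $n-\ell-1$. Differentiating in $\kappa$, we see that $\LL\ffi=q_\ffi(z)(\kappa^2-z\cdot z)^{-n-1}$ for a polynomial $q_\ffi$. On the real sphere of radius $\kappa$, we have $q_\ffi=\sum_\ell c_\ell h_\ell$ with all $c_\ell\neq0$. So this restriction determines $\ffi$. Let $q_0$ and $q_1$ be the polynomials associated with $P_n\psi_0$ and $P_n\psi_1$.

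\step{3) The leading singularity is preserved.} Let $\omega$ be a unit vector, $\beta\in(\kappa/2,\kappa)$, $\delta=\kappa-\beta$ and $\beta'=\kappa-\delta/2$. The explicit form of the eigenfunctions and Corollary \ref{two} give $\|e^{\beta'|x|}\chi(t)\|\leq C\delta^{-n-1/2}$ on $[0,T]$. In polar coordinates,
\[
\big\|e^{\beta\omega\cdot x-\beta'|x|}U(t)\big\|^2\leq C+C\int_1^\infty e^{-\delta s}\frac{ds}s\leq C(1+|\log\delta|).
\]
We can therefore test \eqref{chi} against $e^{\beta\omega\cdot x}$, and we obtain, as $\delta\to0$,
\[
e^{-i\beta^2T}\LL\chi(T)(\beta\omega)-\LL\psi_0(\beta\omega)=-i\int_0^Te^{-i\beta^2t}\LL(U\chi)(t)(\beta\omega)\,dt=o(\delta^{-n-1}).
\]
With $p=p(T)$ and $a=a(T)$, formula \eqref{KH} gives $\LL\chi(T)(\beta\omega)=e^{i\gamma(T)-\beta\omega\cdot a}\LL\psi_1(\beta\omega+ip)$. We multiply by $(\kappa^2-\beta^2)^{n+1}$ and let $\beta\to\kappa$. If $p\neq0$, then $\LL\psi_1(\beta\omega+ip)$ stays bounded, and we get $q_0(\kappa\omega)=0$ for every $\omega$. This contradicts $P_n\psi_0\neq0$. Hence $p=0$ and
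\[
e^{-\kappa\omega\cdot a}q_1(\kappa\omega)=c\,q_0(\kappa\omega),\qquad|c|=1 .
\]
If $a\neq0$, we restrict this identity to a great circle through $a/|a|$ on which $q_0(\kappa\omega)$ is not identically zero. Then $e^{-\kappa|a|\cos\theta}$ would be a ratio of trigonometric polynomials, which is false. Thus $a=0$, and $P_n\psi_1=cP_n\psi_0$ by {\bf 2)}.
\end{proof}

\section{Bilinear quantum systems on graphs with leads}\label{s6}

The argument combines causality and analyticity. It is close in spirit to the lack of controllability of additive systems on the half-line \cite{Ro} and to Hegerfeldt's theorem \cite{Heg}. It uses no information on the control, and applies without change to any number of controls.

\begin{proof}[Proof of Theorem \ref{thG}]
Fix a lead, identified with $(0,\infty)$, and assume that $\|\psi_0\|=1$. Let $d(t)$ be the restriction of $\G_t^u\psi_0-e^{-itA}\psi_0$ to this lead. Then $i\dd_td+\dd_x^2d=0$ in the sense of distributions, $d(0)=0$ and $\|d(t)\|\leq2$. Let $\theta$ be smooth, with $\theta=0$ for $x\leq1/2$ and $\theta=1$ for $x\geq1$. The function $h=\theta d$ solves on the whole line
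\[
i\dd_th+\dd_x^2h=f:=2\dd_x(\theta'd)-\theta''d .
\]
With the convention $\widehat h(\xi)=\int e^{-i\xi x}h\,dx$, we get, for $\im\xi<0$ and for almost every real $\xi$,
\begin{equation}\label{duh}
e^{it\xi^2}\widehat h(t,\xi)=-i\int_0^te^{is\xi^2}\widehat f(s,\xi)\,ds .
\end{equation}
The function $\widehat f(s,\cdot)$ is entire, and it is bounded on bounded sets uniformly in $s$ and $u$.

\step{1) Infinite time.} The function $F(\xi)=\int_0^\infty e^{is\xi^2}\widehat f(s,\xi)\,ds$ is holomorphic in the quadrant $\re\xi>0$, $\im\xi>0$. It is $O(1/\im\xi)$ near each point of the positive half-line. Let $\phi\in C_c^\infty(0,\infty)$. Two integrations by parts in $\xi$ give
\[
\int\phi(\xi)\,e^{is(\xi+i\eta)^2}\widehat f(s,\xi+i\eta)\,d\xi=O\big((1+s)^{-2}\big),
\]
uniformly in $\eta\in[0,1]$. By dominated convergence and \eqref{duh},
\[
\lim_{\eta\downarrow0}\int\phi(\xi)F(\xi+i\eta)\,d\xi=i\lim_{n\to\infty}\int\phi(\xi)\,e^{it_n\xi^2}\,\widehat h(t_n,\xi)\,d\xi .
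\]
The sequence $h(t_n)$ is precompact in $L^2$, by the hypothesis and because $\psi_0\in\Hp$. The sequence $\phi\,e^{it_n\xi^2}$ tends weakly to zero. So the limit is zero. A holomorphic function with zero boundary value on an interval vanishes identically \cite[Theorem 3.1.15]{Ho}, and thus $F=0$.

For $\xi$ in the quadrant, $D=\int_0^\infty e^{is\xi^2}d(s)\,ds$ belongs to $L^2(0,\infty)$ and solves $D''+\xi^2D=0$. Hence $D=c(\xi)e^{i\xi x}$, and a direct computation gives $F(\xi)=2i\xi\,c(\xi)$. The Laplace transform of $d$ therefore vanishes, and $d=0$.

\step{2) Finite time.} The operator $A$ has finitely many negative eigenvalues $-\kappa_1^2,\dots,-\kappa_J^2$, and the other eigenfunctions vanish on the leads. So, on our lead, $\psi_1-e^{-iTA}\psi_0=\sum_jb_je^{-\kappa_jx}$ with $|b_j|\leq C$. Let $\eps=\|\G_T^u\psi_0-\psi_1\|$ and
\[
\Phi(\xi)=\prod_{j\leq J}(\kappa_j+i\xi)\Big(\widehat h(T,\xi)-\sum_{j\leq J}b_j\,\frac{\widehat{\theta'e^{-\kappa_jx}}(\xi)}{\kappa_j+i\xi}\Big).
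\]
By \eqref{duh}, $\Phi$ is entire and $|\Phi|\leq Ce^{CT}$ on any fixed disc. For $\im\xi<0$, the bracket is the Fourier transform of $\theta(\G_T^u\psi_0-\psi_1)$. Hence $|\Phi|\leq C\eps$ on the disc $|\xi+2i|\leq1$. Finally, $\Phi(i\kappa_j)=-b_j\prod_{l\neq j}(\kappa_l-\kappa_j)$. Hadamard's three circles theorem gives $|b_j|\leq Ce^{CT}\eps^\vartheta$.
\end{proof}

\appendix
\section{Appendix: Global approximate controllability}\label{aA}

The first proof follows the method of resonant averaging and Lie brackets of \cite{Ch,BCS}. The second one uses an approximate solution of Dollard's type \cite{Do}, with an error bound that is uniform in the control.

\begin{proof}[Proof of Theorem \ref{thapp}, point {\bf 1)}]
{\bf (a) Averaging.} For a unit vector $e\in\R^3$, $\omega>0$ and $z\in\C$, let
\[
B_{e,\omega}=\sum_{E_m-E_n=\omega}P_m(e\cdot x)P_n,\qquad Y=-i\big(zB_{e,\omega}+\overline zB_{e,\omega}^*\big).
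\]
The sum is finite. Let $\Hi_L$ be the sum of the first $L$ eigenspaces, with $L$ so large that $Y$ acts in it, and let $\xi_0\in\Hi_L$. We claim that the control $u=2\eta\re(ze^{-i\omega t})e$ on $[t_0,t_1]$, with $t_1=t_0+1/\eta$, steers $e^{-it_0A}\xi_0$ to $e^{-it_1A}e^Y\xi_0+o(1)$ as $\eta\to0$, uniformly in $t_0$.

Indeed, let $\xi(t)=e^{\eta(t-t_0)Y}\xi_0$. We insert $e^{-itA}\xi(t)$ in the equation and expand $\xi$ in an eigenbasis of $\Hi_L$. The defect is a finite sum of terms $\eta\,c(t)e^{-it\lambda}v$, where $c=O(1)$ and $c'=O(\eta)$. Here $\lambda=E_n\pm\omega$ and $v$ is the projection of $(e\cdot x)\ffi$ on $\ker(A-\lambda)^\perp$, for a basis vector $\ffi$ of level $n$. Given $\delta>0$, there is $g\in C_c^\infty$ with $\|v-(A-\lambda)g\|\leq\delta$. Adding the correctors $\eta\,c(t)e^{-it\lambda}g$ reduces the defect to $O(\eta\delta)+O_\delta(\eta^2)$. By Duhamel's formula, the final error is $O(\delta)+O_\delta(\eta)$, which proves the claim.

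\step{(b) The Lie algebra.} Let $\mathfrak g$ be the complex Lie algebra generated by all the $B_{e,\omega}$ and their adjoints. Let $\ffi_1$ be the ground state and write $v\ffi_1^*=v\la\ffi_1,\cdot\ra$. The differences $E_n-E_1$ are at least $3Z^2/16$, while those between excited levels are smaller than $Z^2/16$. Hence $B_{e,E_n-E_1}=(P_n(e\cdot x)\ffi_1)\ffi_1^*$ for $n\geq2$. Moreover, if $X$ is $B_{e,\omega}$ or its adjoint and $\omega<Z^2/16$, then $[X,v\ffi_1^*]=(Xv)\ffi_1^*$. It follows that $v\ffi_1^*\in\mathfrak g$ for every $v$ in the space $\mathcal V$ spanned by the vectors
\[
P_{n_k}(e_k\cdot x)\cdots P_{n_1}(e_1\cdot x)\ffi_1,\qquad k\geq1,\quad n_i\geq2,\quad n_{i+1}\neq n_i .
\]
This space is invariant under rotations and under the $P_n$, so it is a sum of multiplets $(n,\ell)$. It contains $(n,\ell)$, for $n\geq2$, as soon as this multiplet has a nonzero radial dipole integral with the ground state or with a multiplet $(m,\ell\pm1)\subset\mathcal V$ such that $m\neq n$.

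For $n>\ell\geq1$, the integral between $(\ell,\ell-1)$ and $(n,\ell)$ is a nonzero multiple of $J'(\kappa_\ell+\kappa_n)$, where
\[
J(q)=\int_0^\infty s^{2\ell+1}e^{-qs}L^{2\ell+1}_{n-\ell-1}(2\kappa_ns)\,ds=C\,\frac{(q-2\kappa_n)^{n-\ell-1}}{q^{n+\ell+1}} .
\]
At that point, $J\neq0$ and $-J'/J=\frac{2n\ell}Z\big(\frac1{n+\ell}+\frac1{n-\ell}\big)\neq0$. By induction on $\ell$, all the multiplets with $\ell\geq1$ lie in $\mathcal V$. The integrals between $(2,1)$ and $(n,0)$ for $n\geq3$, and between $(3,1)$ and $(2,0)$, are also nonzero \cite[Section 63]{BS}. So $\mathcal V$ contains all the excited eigenspaces. As $\mathfrak g$ is closed under adjoints, it contains $\mathfrak{sl}(\Hi_L)$ for every $L$.

\step{(c) Conclusion.} By density, we may assume that $\psi_0,\psi_1\in\Hi_L$ with $L\geq2$. By {\bf (b)}, finitely many operators $Y$, all acting in a common finite-dimensional space, generate a real Lie algebra containing $\mathfrak{su}(\Hi_L)$. Hence a finite product of operators $e^Y$ maps $\psi_0$ to $\psi_1$. By {\bf (a)}, weak fields steer $\psi_0$ close to $e^{-iTA}\psi_1$ for some $T$. We then wait until the almost periodic function $e^{-itA}\psi_1$ returns close to $\psi_1$.
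\end{proof}

\begin{proof}[Proof of Theorem \ref{thapp}, point {\bf 2)}]
Fix a unit vector $\phi\in\Hi\cap C_c^\infty$ and $\tau\geq1$. Let $\sigma=\tau+t$, $y=x/(2\sigma)$ and $\varrho=\sigma^{-2/9}$. In \eqref{chi}, we have
\[
U(t,2\sigma y)=\frac1{2\sigma}\sum_\mu c_\mu K_0\big(\pi_\mu y-b_\mu(t)\big),\qquad K_\varrho(z):=(|z|^2+\varrho^2)^{-1/2}.
\]
The sum is finite, each $\pi_\mu y$ is $y_j$ or $y_i-y_j$, and only the points $b_\mu(t)$ depend on the control. We define $\Theta$ by $\Theta(0,y)=0$ and $\dd_t\Theta=(2\sigma)^{-1}\sum_\mu c_\mu K_\varrho(\pi_\mu y-b_\mu(t))$, and we set
\[
\widetilde\chi(t,x)=(2\sigma)^{-3N/2}e^{i|x|^2/(4\sigma)}h(t,y),\qquad h=e^{-i\Theta}\phi .
\]
The state $\psi_0:=\widetilde\chi(0)$ does not depend on the control. A direct computation gives
\[
\|(i\dd_t+\Delta-U)\widetilde\chi\|\leq\frac{\|\Delta_yh\|}{4\sigma^2}+\frac C\sigma\|K_0-K_\varrho\|_{L^2(\R^3)}\leq C\sigma^{-10/9}.
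\]
We have used that $|\nabla_y\Theta|\leq C\varrho^{-2}$, $|\Delta_y\Theta|\leq C\varrho^{-3}$ and $\|K_0-K_\varrho\|_{L^2}=C\varrho^{1/2}$, with constants independent of the control. Hence $\|\chi(T)-\widetilde\chi(T)\|\leq C\tau^{-1/9}$. The mass of $\widetilde\chi(T)$ in the set where $x_1$ lies in any given ball of radius $R$ is at most $C(R/\tau)^3$. We conclude by \eqref{KH}, taking $\tau$ large.
\end{proof}

\section{Appendix: Some spectral results}\label{aB}

Let $U_0$ be the total potential of $A$. Let $\TT$ be the set of thresholds, made of $0$ and of the eigenvalues of the proper subsystems, without symmetry constraints. Put $D=\frac12(x\cdot\nabla+\nabla\cdot x)$. The commutator $[A,D]=-2\Delta-x\cdot\nabla U_0$ is a bounded form on $H^1$ by Hardy's inequality. We use the following known results (see also the survey \cite{HS}), where $\ffi\in\Hi$ is an eigenfunction with eigenvalue $E<\Sigma$.
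\begin{itemize}
\item[(S1)] The Agmon bound $\alpha(\ffi)^2\geq\Sigma-E$ holds.
\item[(S2)] The quantity $\alpha(\ffi)^2+E$ is a threshold or $+\infty$ \cite{FH}. If $N=1$, it is equal to $0$ \cite{FHHO}.
\item[(S3)] Eigenvalues, and hence thresholds, do not accumulate from above at any point \cite{Pe}.
\item[(S4)] If $\lambda\notin\TT$, there are an open interval $I\ni\lambda$, a constant $c>0$ and a compact operator $K$ such that $\mathbf 1_I(A)[A,D]\mathbf 1_I(A)\geq c\,\mathbf 1_I(A)+K$. This is the Mourre estimate \cite{PSS}.
\item[(S5)] Let $F=\beta\la x\ra$ with $0<\beta<\alpha(\ffi)$, let $g=\beta/\la x\ra$ and let $\Psi=e^F\ffi$. By \cite[Lemma 2.2]{FH}, $\Psi\in H^2$ and
\begin{gather*}
(A-E-|\nabla F|^2)\Psi=-(2gD+x\cdot\nabla g)\Psi,\qquad\la\Psi,A\Psi\ra=\la\Psi,(E+|\nabla F|^2)\Psi\ra,\\
\la\Psi,[A,D]\Psi\ra=-4\|g^{1/2}D\Psi\|^2+\la\Psi,\big((x\cdot\nabla)^2g-x\cdot\nabla|\nabla F|^2\big)\Psi\ra .
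\end{gather*}
\end{itemize}
The next proof adapts the arguments of \cite{FH,Pe}.

\begin{prop}\label{spec}
There are $\alpha_0>0$ and a finite set $\EE$ such that every eigenfunction $\ffi$ with eigenvalue $E<\Sigma$ satisfies $\alpha(\ffi)^2=\Sigma-E$ or $\alpha(\ffi)>\alpha_0$, and such that $\alpha(\ffi)>\alpha_0$ implies $E\in\EE$. If $N=1$, then $\alpha(\ffi)^2=-E$.
\end{prop}

\begin{proof}
By (S3), there is $\alpha_0>0$ such that $\TT$ does not meet $(\Sigma,\Sigma+\alpha_0^2]$. The alternative and the last statement follow from (S1) and (S2).

Suppose that infinitely many levels $E_n<\Sigma$ have normalized eigenfunctions $\ffi_n$ with $\alpha(\ffi_n)>\alpha_0$. Then $E_n\to\Sigma$ and $\ffi_n\rightharpoonup0$ in $H^2$. Take $\beta=\alpha_0$ and $\Psi_n=e^F\ffi_n/\|e^F\ffi_n\|$. Since $\|e^F\ffi_n\|\geq1$, we have $\Psi_n\to0$ in $H^1_{loc}$. By the second identity in (S5), $\Psi_n$ is bounded in $H^1$. The last multiplier in the third identity vanishes at infinity. Hence $\|g^{1/2}D\Psi_n\|$ is bounded and
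\[
\limsup_{n\to\infty}\la\Psi_n,[A,D]\Psi_n\ra\leq0 .
\]
The functions $g$, $x\cdot\nabla g$ and $|\nabla F|^2-\beta^2$ also vanish at infinity. So the first identity gives $(A-\Sigma-\beta^2)\Psi_n\to0$ in $L^2$. Since $\Psi_n\rightharpoonup0$, the estimate (S4) at $\lambda=\Sigma+\beta^2$ yields $\liminf\la\Psi_n,[A,D]\Psi_n\ra\geq c$, a contradiction.
\end{proof}

\end{document}
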